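\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\SBH}{\mathrm{SBH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Absorbing all distributive forcings]{The strength of absorbing all distributive forcings into Tree-Prikry forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

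\begin{abstract}
Benhamou, Gitik and Hayut asked for the strength of the statement that every $\kappa$-distributive forcing of size $\kappa$ is a projection of a tree Prikry forcing. We isolate a large cardinal property, between superstrong and $1$-extendible, which implies this statement, and prove that in mice the two are equivalent. In an arbitrary universe, the statement implies that in every extender model which computes $\kappa^+$ correctly, each subset of $\kappa$ is in the range of a superstrong embedding with target $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}

Prikry forcing with a normal measure has no nontrivial distributive subforcing \cite{GKK}, whereas tree Prikry forcings with non-normal ultrafilters can have many. Benhamou, Gitik and Hayut \cite{BGH} proved that a $\kappa$-distributive forcing of size $\kappa$ is a projection of a tree Prikry forcing exactly when its filters of dense open sets extend to $\kappa$-complete ultrafilters. Say that $\kappa$ has the \emph{extension property} if this happens for all such forcings. The first open problem of \cite{BGH} is:
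\begin{center}
\textit{Which large cardinals imply the extension property,\\ and what is its consistency strength?}
\end{center}

The known bounds are far apart. The property holds at $\kappa$-compact cardinals \cite{Gitik}. In \cite{BGH} it is derived from $1$-extendibility and from lightface $\Pi^1_1$-subcompactness, and the lower bound obtained there is $o(\kappa)>\kappa^+$. The recent papers \cite{BTW,BG2} treat the parallel problems for strongly compact and supercompact Prikry forcing. For $\kappa$-compactness, strong lower bounds come from the failure of $\square(\kappa)$ and $\square(\kappa^+)$ \cite{Hayut}. That route is closed here: a $\square_\kappa$-sequence can be added without adding subsets of $\kappa$, and this preserves the extension property.

We identify the large cardinal behind the extension property. For $A\subseteq\kappa$, let $Y_A$ be the set of critical points of superstrong embeddings which have target $\kappa$ and have $A$ in their range. Call $\kappa$ \emph{$\Sigma_0$-subcompact} if each $Y_A$ is nonempty, and \emph{measurably $\Sigma_0$-subcompact} if each $Y_A$ belongs to some normal measure.

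\begin{theorem*}\leavevmode
\begin{enumerate}
\item Every measurably $\Sigma_0$-subcompact cardinal has the extension property.
\item In a mouse satisfying $\ZFC$, a cardinal has the extension property if and only if it is measurably $\Sigma_0$-subcompact.
\item If $\kappa$ has the extension property, then $\kappa$ is $\Sigma_0$-subcompact in every Jensen-indexed extender model $W$ with $(\kappa^+)^W=\kappa^+$.
\end{enumerate}
\end{theorem*}

Parts (1) and (2) answer the first half of the problem. Part (3) concerns the second half. It shows that a $\kappa^+$-preserving forcing over an extender model can produce the extension property only at a cardinal which was $\Sigma_0$-subcompact to begin with. Together with work of Neeman and Steel \cite{NS}, it also shows that a Woodin cardinal $\kappa$ with the extension property yields an inner model with a measurable $\Sigma_0$-subcompact cardinal, under their iterability hypothesis $\SBH_\kappa$. This falls short of an equiconsistency in two ways. The lower bound is conditional, as is the existence of mice at this level, and it gives one measure where (1) uses a measure for each $A$.

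The main new tool is a forcing which adds a function that exceeds each canonical function on $\kappa$ unboundedly often, although each of its initial segments is eventually bounded by a local one. Unless there are superstrong extenders with target $\kappa$, no condition in any ultrapower exceeds all the canonical functions of $V$. This single fact shows both that the forcing is distributive and that its dense open filter has no $\kappa$-complete extension to an ultrafilter.

As in \cite{BGH}, $q\geq p$ means that $q$ is the stronger condition. The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:prelim} has the definitions and the results that we quote.
\item Section \ref{sec:upper} proves part (1), for all $\Sigma^1_1$-definable filters, and shows that its hypothesis is strictly weaker than $1$-extendibility.
\item Section \ref{sec:lower} constructs the forcing and proves part (3).
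\item Section \ref{sec:mice} proves part (2).
\item Section \ref{sec:strat} shows that in a mouse either all ${<}\kappa$-strategically closed forcings of size $\kappa$ are projections of tree Prikry forcings, or no atomless $\kappa$-distributive forcing of size $\kappa$ is. The dividing line is strictly below the extension property.
\item Section \ref{sec:open} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For a forcing $\PP$ and $p\in\PP$, let $\DD_p(\PP)$ be the filter generated by the dense open subsets of $\PP$ together with $\{q\mid q\geq p\}$. It is $\kappa$-complete when $\PP$ is $\kappa$-distributive.

\begin{definition}
An inaccessible cardinal $\kappa$ has the \emph{extension property} if $\DD_p(\PP)$ extends to a $\kappa$-complete ultrafilter whenever $\PP$ is a $\kappa$-distributive forcing of size $\kappa$ and $p\in\PP$.
\end{definition}

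Such a cardinal is measurable, as the case $\PP=\Add(\kappa,1)$ shows. Prikry forcing enters only through the next theorem.

\begin{theorem}[{\cite[Section 3]{BGH}}]\label{thm:BGH}
Let $\PP$ be $\kappa$-distributive of size $\kappa$. Some tree Prikry forcing with $\kappa$-complete ultrafilters on $\kappa$ projects onto the Boolean completion of $\PP$ if and only if every $\DD_p(\PP)$ extends to a $\kappa$-complete ultrafilter.
\end{theorem}

\begin{definition}
Let $\kappa$ be inaccessible and $\mu<\kappa$. A map $e\colon V_{\mu+1}\to V_{\kappa+1}$ is \emph{superstrong} if
\[\langle V_\mu,\in,X\rangle_{X\subseteq V_\mu}\prec\langle V_\kappa,\in,e(X)\rangle_{X\subseteq V_\mu}.\]
For $A\subseteq\kappa$, let $Y_A$ be the set of $\mu<\kappa$ for which there is such a map with $A\in\ran(e)$, that is, with $e(A\cap\mu)=A$.
\begin{enumerate}
\item $\kappa$ is \emph{$\Sigma_0$-subcompact} if $Y_A\neq\emptyset$ for every $A\subseteq\kappa$.
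\item $\kappa$ is \emph{measurably $\Sigma_0$-subcompact} if for every $A\subseteq\kappa$ there is a normal measure on $\kappa$ containing $Y_A$.
\end{enumerate}
\end{definition}

Superstrong maps are exactly the restrictions of elementary embeddings $i\colon V\to M$ with $\crit(i)=\mu$, $i(\mu)=\kappa$ and $V_\kappa\subseteq M$. So a $\Sigma_0$-subcompact cardinal is a Woodin limit of superstrong cardinals. The order of quantifiers in (2) is the one in Schimmerling's weakly hyper-Woodin cardinals \cite{Schim}.

An \emph{extender model} is a proper class premouse $W=L[E]$ whose levels satisfy the usual fine structural consequences of iterability, such as solidity and condensation. Its extenders are short, and may be of superstrong type. We write $W|\tau$ for the initial segment of height $\tau$, $W\|\tau$ for the same structure without its top extender, and $o(N)$ for the height of $N$. Subsections \ref{sub:levels} and \ref{sub:forcing} work with either Jensen or Mitchell--Steel indexing. In both, cardinals do not index extenders, and a superstrong extender with target $\delta$ is indexed at the $\delta^+$ of its ultrapower.

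\begin{theorem}[Condensation; {\cite[Theorem 5.1]{Steel}}, \cite{Zeman}]\label{thm:cond}
Let $N$ be a proper initial segment of $W$, and let $\pi\colon H\to N$ be fully elementary with $H$ transitive. If $\crit(\pi)=\rho_\omega(H)$ and this ordinal is a cardinal of $W$, then $H$ is an initial segment of $W$.
\end{theorem}

For a cardinal $\delta$ of $W$, let $\mathcal S_\delta$ be the set of $\tau<(\delta^+)^W$ such that $E_\tau=\emptyset$ and $W|\tau$ is a model of $\ZFC^-$ with largest cardinal $\delta$. We need the construction of $\square_\delta$ in the following local form.

\begin{theorem}[Schimmerling--Zeman \cite{SZ}]\label{thm:SZ}
Work in a Jensen-indexed extender model $W$. To every $\tau\in\mathcal S_\delta$ one can assign a partial function $h_\tau$ from $\delta$ onto $\tau$ so that:
\begin{enumerate}
\item $h_\tau$ is uniformly definable from $\tau$ in every $W\|\eta$, $\eta>\tau$, which is a model of $\ZFC^-$ with largest cardinal $\delta$.
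\item If $\cf(\tau)>\omega$ and $\mathcal S_\delta$ contains a club in $\tau$, then $h_{\bar\tau}\subseteq h_\tau$ for club many $\bar\tau<\tau$.
\end{enumerate}
\end{theorem}

This formulation is read off from the construction in \cite{SZ}, as follows. The function $h_\tau$ is the fine structural Skolem function of the level collapsing $\tau$, or of the canonical protomouse attached to that level, with the canonical parameter plugged in and with values restricted to $\tau$. The club in (2) is a tail of the set $B_\tau$ of \cite{SZ}. For $\bar\tau\in B_\tau$ there is a $\Sigma_0^{(n)}$-preserving map between the two structures which fixes the ordinals below $\bar\tau$ and respects the parameters, and this gives the inclusion. In \cite{SZ}, $\tau$ ranges over a fixed club of $\delta^+$, but the analysis of one $\tau$ takes place in its collapsing level and uses that club only below $\tau$. We use Theorem \ref{thm:SZ} only in Subsection \ref{sub:extender}.

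The next statement is the covering result behind the theorem of Neeman and Steel on the failure of $\square(\kappa)$ and $\square_\kappa$. Here $\SBH_\kappa$ is their special case of the Strategic Branches Hypothesis.

\begin{theorem}[Neeman--Steel \cite{NS}]\label{thm:NS}
Let $\kappa$ be a weakly compact Woodin cardinal and assume $\SBH_\kappa$. There is a Jensen-indexed extender model $W$ such that either $\kappa$ is subcompact in $W$ or $(\kappa^+)^W=\kappa^+$.
\end{theorem}

Finally, a \emph{mouse} is a $(0,\omega_1+1)$-iterable premouse with Mitchell--Steel indexing, superstrong extenders being allowed. Condensation for mice in this sense is proved in \cite{Schl}.

\begin{theorem}[Schlutzenberg {\cite[Theorem 8.1]{Schl}}]\label{thm:Schl}
In a mouse satisfying $\ZFC$, the ultrapower embedding of any countably complete ultrafilter is the main branch embedding of a finite normal iteration tree whose main branch does not drop.
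\end{theorem}

\section{Implications}\label{sec:upper}

A filter $\mathcal F$ on $\kappa$ is $\Sigma^1_1$ if there are $A\subseteq\kappa$ and a first order sentence $\varphi$ such that
\[X\in\mathcal F\iff\exists Z\subseteq V_\kappa\ \ \langle V_\kappa,\in,A,X,Z\rangle\models\varphi .\]
If the underlying set of $\PP$ is $\kappa$, then every $\DD_p(\PP)$ is $\Sigma^1_1$. The following proof refines the argument from a $1$-extendible cardinal in \cite[Section 5]{BGH}.

\begin{theorem}\label{thm:upper}
Suppose that for every $A\subseteq\kappa$, the set $Y_A$ belongs to a $\kappa$-complete ultrafilter extending the club filter. Then every $\kappa$-complete $\Sigma^1_1$ filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. In particular, measurably $\Sigma_0$-subcompact cardinals have the extension property.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be defined by $A$ and $\varphi$. Take an ultrafilter for $A$ as in the hypothesis, let $j\colon V\to M$ be its ultrapower, and let $\mu=[\mathrm{id}]$. Since $\mu\in j(Y_A)$, in $M$ there is a superstrong map $e\colon V^M_{\mu+1}\to V^M_{j(\kappa)+1}$ with $e(j(A)\cap\mu)=j(A)$. For $X\subseteq V_\kappa$ put $k(X)=e(j(X)\cap V^M_\mu)$. As $\mu\in j(C)$ for every club $C$,
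\[\langle V_\kappa,\in,X\rangle_{X\subseteq V_\kappa}\prec\langle V^M_{j(\kappa)},\in,k(X)\rangle_{X\subseteq V_\kappa},\]
and $k(A)=j(A)$. So if $Z$ witnesses $X\in\mathcal F$, then $k(Z)$ witnesses $k(X)\in j(\mathcal F)$.

The family $\ran(e)\cap j(\mathcal F)$ belongs to $M$ and has size less than $j(\kappa)$ there. Hence its intersection contains some $z$. The map $k$ preserves complements and intersections of fewer than $\kappa$ sets, so $\{X\subseteq\kappa\mid z\in k(X)\}$ is a $\kappa$-complete ultrafilter. It contains $\mathcal F$.
\end{proof}

\begin{prop}\label{prop:ext}
A $1$-extendible cardinal is measurably $\Sigma_0$-subcompact, and is a limit of such cardinals.
\end{prop}

\begin{proof}
Let $j\colon V_{\kappa+1}\to V_{\lambda+1}$ be elementary with critical point $\kappa$, and let $U$ be the derived normal measure. Superstrong maps into $V_{\kappa+1}$ are coded by subsets of $V_\kappa$, so $Y_A$ is definable from $A$ over $V_{\kappa+1}$. The map $j$ itself witnesses $\kappa\in j(Y_A)$. Thus $Y_A\in U$ for all $A$. As $U\in V_\lambda$, the cardinal $\kappa$ is measurably $\Sigma_0$-subcompact in $V_\lambda$, and so $U$ concentrates on such cardinals.
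\end{proof}

There is a $1$-extendible cardinal below any subcompact or lightface $\Pi^1_1$-subcompact cardinal. So measurable $\Sigma_0$-subcompactness has strictly lower consistency strength than both upper bounds of \cite{BGH}.

\section{Lower bound}\label{sec:lower}

Throughout this section $\kappa$ is measurable and $W$ is an extender model with $(\kappa^+)^W=\kappa^+$. Write $S=W|\kappa^+$. By an \emph{ultrapower} we mean the embedding $j\colon V\to M$ of a nonprincipal $\kappa$-complete ultrafilter on a set of size $\kappa$. We will prove:

\begin{theorem}\label{thm:lower}
Suppose that $\kappa$ has the extension property and $W$ is Jensen-indexed. Then $\kappa$ is $\Sigma_0$-subcompact in $W$. Moreover, one of the following holds:
\begin{enumerate}
\item Some $\mu<\kappa$ is $1$-extendible in $W$.
\item For every $A\in\mathcal P(\kappa)^W$ there is a $\kappa$-complete ultrafilter on $\kappa$ which contains $Y_A^W$ and all the clubs of $W$.
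\end{enumerate}
\end{theorem}

The proof has three steps. We first describe how the levels of $S$ reflect in an ultrapower. Then we use a forcing to find an ultrapower in which these reflections are bounded. Finally we show that their supremum indexes a superstrong extender. Fix $A\in\mathcal P(\kappa)^W$.

\subsection{Levels and cuts}\label{sub:levels}

Let $\delta$ be a cardinal of $W$ and let $N$ be an initial segment of $W$ with $\delta\in N$. For $\beta\leq\delta$, let $H^N(\beta)\prec N$ consist of the elements definable in $N$ from parameters in $\beta\cup\{\delta\}$.

\begin{definition}
$N$ is a \emph{$\delta$-level} if it is passive, $\rho_\omega(N)=\delta$ and $N=H^N(\delta)$. In this case let
\[C(N)=\{\beta<\delta\mid \beta\text{ is a cardinal of }W\text{ and }H^N(\beta)\cap\delta=\beta\},\]
and for $\beta\in C(N)$ let $N_\beta$ be the transitive collapse of $H^N(\beta)$.
\end{definition}

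\begin{lemma}\label{lem:levels}\leavevmode
\begin{enumerate}
\item The heights of the $\kappa$-levels are cofinal in $\kappa^+$. If $N$ is a $\kappa$-level, then $C(N)$ is a club in $\kappa$ and belongs to $W$.
\item If $N$ is a $\delta$-level and $\beta\in C(N)$, then $N_\beta$ is a $\beta$-level, $C(N_\beta)=C(N)\cap\beta$, and $(N_\beta)_\alpha=N_\alpha$ for $\alpha\in C(N_\beta)$.
\item If $R\in N$ are $\delta$-levels, $\beta\in C(N)$ and $R\in H^N(\beta)$, then $\beta\in C(R)$ and the collapse of $H^N(\beta)$ sends $R$ to $R_\beta$. In particular $o(R_\beta)<o(N_\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Q$ is an initial segment of height above $\kappa$ with $\rho_\omega(Q)=\kappa$, then the next initial segment is a $\kappa$-level, since $Q$ and the least map from $\kappa$ onto $Q$ are definable in it. The rest follows from the inaccessibility of $\kappa$.

(2) The uncollapse has critical point $\beta=\rho_\omega(N_\beta)$, so Theorem \ref{thm:cond} applies. The other assertions hold because $H^N(\beta)\prec N$.

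(3) It is enough to see that $H^N(\beta)\cap R=H^R(\beta)$. The inclusion from right to left is clear. If $x\in H^N(\beta)\cap R$, some formula defines $x$ in $R$ from $\delta$ and ordinals below $\delta$. By elementarity these ordinals can be found in $H^N(\beta)\cap\delta=\beta$.
\end{proof}

For $\beta<\kappa$ define
\[\LL_\beta=\{N_\beta\mid N\text{ is a $\kappa$-level},\ \beta\in C(N),\ A\in H^N(\beta)\}.\]
The set $B=\{\beta<\kappa\mid\LL_\beta\neq\emptyset\}$ contains a club. From now on, $N$ and $N'$ range over the $\kappa$-levels of $W$ which have $A$ as an element. They are well-ordered by $\in$, and any $\kappa$ of them have an upper bound.

Let $j\colon V\to M$ be an ultrapower. Lemma \ref{lem:levels} holds in $M$ for $j(W)$. Since $N=H^N(\kappa)$, we have $H^{j(N)}(\kappa)=j''N$. So $j(N)_\kappa=N$, and Lemma \ref{lem:levels}(3) applies to $j(N)\in j(N')$ at every $\beta\in C(j(N'))\setminus\kappa$.

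\begin{definition}
A \emph{cut} of $j$ is an ordinal $\delta\in[\kappa,j(\kappa))$ which lies in $j(C)$ for every club $C\subseteq\kappa$ in $W$. For a cut $\delta$ put
\[\tau_\delta=\sup_N\, o(j(N)_\delta).\]
The cut is \emph{bounded} if some $R\in j(\LL)_\delta$ has $o(R)\geq\tau_\delta$.
\end{definition}

An ordinal $\delta\geq\kappa$ is a cut as soon as it lies in every $C(j(N))$. Indeed, if $C\in N$ is a club, then $j(C)\in H^{j(N)}(\delta)$, so $\delta$ is a limit point of $j(C)$. For every cut $\delta$ we have $j(N)_\delta\in j(\LL)_\delta$. The ordinal $\kappa$ is a cut, and it is not bounded, because $\tau_\kappa=\kappa^+$. When $V=W$, the cuts are the least points of the skies of the ultrafilter; see \cite{Kanamori}.

\begin{lemma}\label{lem:push}
Let $\delta$ be a bounded cut of $j$. Suppose that $\tau_\delta$ indexes in $j(W)$ a superstrong extender $F$ with critical point $\mu$ and target $\delta$, which sends $j(A)\cap\mu$ to $j(A)\cap\delta$. Then $\mu\in j(Y_A^W)$.
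\end{lemma}

\begin{proof}
Take $R\in j(\LL)_\delta$ with $o(R)\geq\tau_\delta$. As $R$ is passive, $o(R)>\tau_\delta$ and $F\in R$. By the definition of $\LL$ there is an elementary map $\pi$ from $R$ into a $j(\kappa)$-level of $j(W)$ with $\crit(\pi)=\delta$, $\pi(\delta)=j(\kappa)$ and $\pi(j(A)\cap\delta)=j(A)$. Then $\pi(F)$ is a total superstrong extender of $j(W)$ with critical point $\mu$ and target $j(\kappa)$, and it sends $j(A)\cap\mu$ to $j(A)$.
\end{proof}

\subsection{The forcing}\label{sub:forcing}

Let $s$ be a partial function on $\kappa$ with $s(\beta)\in\LL_\beta$ for all $\beta\in\dom(s)$, and let $R$ be a $\delta$-level. We say that $s$ \emph{exceeds $R$ at $\beta$} if
\[\beta\in\dom(s)\cap C(R)\quad\text{and}\quad o(R_\beta)\leq o(s(\beta)).\]
Lemma \ref{lem:levels} gives two rules, for $\delta$-levels $R$ and $R'$:
\begin{itemize}
\item[(E1)] If $\gamma\in C(R)$ and $\beta<\gamma$, then $s$ exceeds $R$ at $\beta$ if and only if it exceeds $R_\gamma$ at $\beta$.
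\item[(E2)] If $R\in H^{R'}(\beta)$ and $s$ exceeds $R'$ at $\beta$, then $s$ exceeds $R$ at $\beta$.
\end{itemize}
If $R\in R'$, then $R\in H^{R'}(\beta)$ for all large enough $\beta<\delta$. For $R=j(N)$ and $R'=j(N')$, this holds for all $\beta\geq\kappa$.

\begin{definition}
A condition in $\PP_A$ is a pair $p=\langle\gamma_p,s_p\rangle$ such that:
\begin{enumerate}
\item $\gamma_p\in B$, and $s_p$ is a partial function on $\gamma_p$ with $s_p(\beta)\in\LL_\beta$ for all $\beta\in\dom(s_p)$.
\item For every $\delta\in B$ with $\delta\leq\gamma_p$ there is $R\in\LL_\delta$ such that the set of $\beta$ at which $s_p$ exceeds $R$ is bounded in $\delta$.
\end{enumerate}
Let $p\leq q$ if $\gamma_p\leq\gamma_q$ and $s_q\restriction\gamma_p=s_p$.
\end{definition}

We can always raise $\gamma_p$ to any larger element of $B$ without changing $s_p$. While doing so we may also add one value $s(\beta)\in\LL_\beta$ at any $\beta\in B\setminus\gamma_p$ below the new height. It follows that $\PP_A$ is a separative forcing of size $\kappa$, and that for all $N$ and $r<\kappa$ the set
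\[D_{N,r}=\{p\in\PP_A\mid s_p\text{ exceeds }N\text{ at some }\beta\geq r\}\]
is dense open.

\begin{lemma}\label{lem:key}
Let $j$ be an ultrapower with no bounded cut, and let $\langle\gamma,s\rangle\in j(\PP_A)$. Then there are $N$ and $r<\kappa$ such that $s$ does not exceed $j(N)$ at any $\beta\geq r$.
\end{lemma}

\begin{proof}
We may assume $\gamma\geq\kappa$. Consider first the ordinals $\beta\geq\kappa$. Suppose that for every $N$ there is $\beta\geq\kappa$ at which $s$ exceeds $j(N)$, and let $\beta(N)$ be the least one. By (E2), if $N\in N'$ then $s$ exceeds $j(N)$ at $\beta(N')$. Thus $\beta(N)\leq\beta(N')$ and $\beta(N')\in C(j(N))$. Since the sets $C(j(N))$ are closed,
\[\delta=\sup_N\beta(N)\leq\gamma\]
is a cut.

If the supremum is attained, then $s$ exceeds every $j(N)$ at $\delta$. Then $s(\delta)$ witnesses that $\delta$ is bounded, a contradiction.

So the supremum is not attained. As $\delta\in j(B)$, clause (2) gives $R\in j(\LL)_\delta$ which $s$ exceeds only boundedly often below $\delta$. The cut $\delta$ is not bounded, so $R\in j(N)_\delta$ for some $N$. Now $s$ exceeds $j(N)$ at $\beta(N')$ for every $N'\ni N$, and these ordinals are cofinal in $\delta$. By (E1) it exceeds $j(N)_\delta$ at all of them, and by (E2) it exceeds $R$ at a final segment of them. This contradicts the choice of $R$.

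Hence, for all large enough $N$, the function $s$ does not exceed $j(N)$ at any $\beta\geq\kappa$.

For the ordinals below $\kappa$, apply clause (2) at $\kappa$ to get $R\in j(\LL)_\kappa$. For all large enough $N$ we have $R\in N=j(N)_\kappa$. By (E1) and (E2), $s$ then exceeds $j(N)$ only boundedly often below $\kappa$.
\end{proof}

\begin{lemma}\label{lem:dist}
If some ultrapower has no bounded cut, then $\PP_A$ is $\kappa$-distributive.
\end{lemma}

\begin{proof}
Let $j$ be such an ultrapower, and let $\langle D_\iota\mid\iota<\nu\rangle$, $\nu<\kappa$, be dense open sets. For $p\in\PP_A$ and $\iota<\nu$, extend $\langle\kappa,s_p\rangle\in j(\PP_A)$ to a condition $q_{p,\iota}\in j(D_\iota)$. There are only $\kappa$ such pairs $(p,\iota)$. So by Lemma \ref{lem:key} and (E2), there is a single $N$ such that no $q_{p,\iota}$ exceeds $j(N)$ at any $\beta\geq\kappa$. The function of $q_{p,\iota}$ is undefined on $[\gamma_p,\kappa)$, and $j(p)=p$. By elementarity:
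\begin{itemize}
\item[$(*)$] For all $p\in\PP_A$ and $\iota<\nu$ there is $q\geq p$ in $D_\iota$ such that $s_q$ does not exceed $N$ at any $\beta\geq\gamma_p$.
\end{itemize}

Let $C$ be the club of $\beta\in C(N)$ with $A\in H^N(\beta)$. Given $p_0$, we build an increasing sequence $\langle p_\iota\mid\iota\leq\nu\rangle$. To get $p_{\iota+1}$, apply $(*)$ to $p_\iota$ and $\iota$, and then raise the height to a larger element of $C$.

At a limit $\iota$, let $\gamma$ be the supremum of the earlier heights and let $s$ be the union of the earlier functions. Clause (2) has to be checked only at $\gamma$. We have $\gamma\in C$, so $N_\gamma\in\LL_\gamma$. By $(*)$ and (E1), $s$ exceeds $N_\gamma$ only below $\gamma_{p_0}$. So $p_\iota=\langle\gamma,s\rangle$ is a condition. Finally $p_\nu\in\bigcap_{\iota<\nu}D_\iota$.
\end{proof}

\begin{prop}\label{prop:bounded}
If $\kappa$ has the extension property, then some ultrapower has a bounded cut.
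\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:dist}, $\PP_A$ is $\kappa$-distributive, so some $\kappa$-complete ultrafilter on $\PP_A$ contains all dense open sets. Let $j$ be its ultrapower. The condition $[\mathrm{id}]\in j(\PP_A)$ belongs to $j(D_{N,r})$ for all $N$ and $r<\kappa$. This contradicts Lemma \ref{lem:key}.
\end{proof}

\subsection{Isolating an extender}\label{sub:extender}

Assume now that $W$ is Jensen-indexed. Applying the square construction at the supremum of a pointwise image is a standard device; compare the covering arguments of \cite{JSSS,NS}.

\begin{lemma}\label{lem:index}
Suppose that $E_\xi=\emptyset$ whenever $\xi<\kappa^+$ and $S\|\xi\prec S$. If an ultrapower $j$ has a bounded cut, then it has a cut $\mu\in j(Y^W_A)$.
\end{lemma}

\begin{proof}
Let $\delta$ be a bounded cut, $\tau=\tau_\delta$ and $W'=j(W)$. Then $\tau<(\delta^+)^{W'}$ and $\cf^V(\tau)=\kappa^+$.

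For $x\in N$, let $i(x)$ be the image of $j(x)$ under the collapse of $H^{j(N)}(\delta)$. By Lemma \ref{lem:levels}(3) this does not depend on $N$. We obtain a cofinal map
\[i\colon S\to W'\|\tau\]
whose restriction to each $N$ is elementary into $j(N)_\delta$. It fixes the ordinals below $\kappa$, and $i(X)=j(X)\cap\delta$ for $X\subseteq\kappa$ in $W$. It is continuous at ordinals of $V$-cofinality less than $\kappa$, as these have $W$-cofinality less than $\kappa$.

Let $T$ be the club of $\xi<\kappa^+$ with $S\|\xi\prec S$. The structures $W'\|i(\xi)$, $\xi\in T$, form an elementary chain with union $W'\|\tau$. So $i$ is fully elementary, and $W'\|\tau$ is a model of $\ZFC^-$ with largest cardinal $\delta$. For $\eta\in T$, no $\xi<\eta$ with $S\|\xi\prec S\|\eta$ is an index. Applying $i$, we see that no $\bar\tau<\tau$ with $W'\|\bar\tau\prec W'\|\tau$ is an index. Thus, in $W'$, the set $\mathcal S_\delta$ contains a club in $\tau$.

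We claim that $\tau$ is an index in $W'$. Otherwise $\tau\in\mathcal S_\delta^{W'}$, and Theorem \ref{thm:SZ}(2) gives a club of $\bar\tau<\tau$ with $h_{\bar\tau}\subseteq h_\tau$. The set $i''T$ is $\omega$-closed and cofinal in $\tau$, so it meets this club cofinally. Let $i(\xi)$ be in the intersection. By Theorem \ref{thm:SZ}(1), $i(h_\xi)=h_{i(\xi)}$, and so
\[i(h_\xi(\alpha))=h_\tau(\alpha)\qquad\text{for all }\alpha\in\dom(h_\xi)\subseteq\kappa .\]
Hence $i''\xi\subseteq h_\tau''\kappa$ for cofinally many $\xi<\kappa^+$. This gives $i''\kappa^+\subseteq h_\tau''\kappa$, which is impossible.

Let $F$ be the extender indexed at $\tau$, and let $\mu=\crit(F)$. Its target is $\delta$, the largest cardinal of $W'\|\tau$. Since $\delta$ is a cardinal of $W'$, $F$ is total and superstrong. It induces a cofinal elementary map
\[\pi\colon W'|(\mu^+)^{W'}\to W'\|\tau .\]
From $\cf^V(\tau)=\kappa^+$ we get $\mu\geq\kappa$.

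Next we show that $\ran(i)\subseteq\ran(\pi)$. Choose $\nu\in\{\omega,\omega_1\}$ different from $\cf^V(\mu)$. An ordinal below $(\mu^+)^{W'}$ of $V$-cofinality $\nu$ has $W'$-cofinality less than $\mu$, so $\pi$ is continuous there. Both ranges are therefore $\nu$-closed and cofinal in $\tau$, and $i(\xi)\in\ran(\pi)$ for cofinally many $\xi\in T$. For such $\xi$, let $f$ be the $W$-least map from $\kappa$ onto $S\|\xi$. Then $i(f)\in\ran(\pi)$. Since also $\kappa\subseteq\ran(\pi)$, we get $i''(S\|\xi)=i(f)''\kappa\subseteq\ran(\pi)$.

It follows that $\pi(j(X)\cap\mu)=j(X)\cap\delta$ for every $X\in\mathcal P(\kappa)^W$. If $X$ is a club, this shows that $j(X)$ is unbounded in $\mu$. So $\mu$ is a cut. Taking $X=A$ and applying Lemma \ref{lem:push}, we get $\mu\in j(Y_A^W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose first that $S\|\xi\prec S$ and $E_\xi\neq\emptyset$ for some $\xi<\kappa^+$. Let $\mu=\crit(E_\xi)$. The extender gives an elementary embedding, in $W$, from $H(\mu^+)^W$ into $S=H(\kappa^+)^W$. So (1) holds. If $\kappa$ were not $\Sigma_0$-subcompact in $W$, the least $A$ with $Y^W_A=\emptyset$ would be definable in $S$. It would then be in the range of this embedding, a contradiction.

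Otherwise, for each $A\in\mathcal P(\kappa)^W$, Proposition \ref{prop:bounded} and Lemma \ref{lem:index} give an ultrapower $j$ and a cut $\mu\in j(Y_A^W)$. The ultrafilter $\{X\subseteq\kappa\mid\mu\in j(X)\}$ is as in (2). In particular $Y_A^W\neq\emptyset$.
\end{proof}

When the ultrafilters of $V$ restrict to $W$, the full extension property goes down.

\begin{corollary}\label{cor:down}
In the situation of Theorem \ref{thm:lower}, suppose that $U\cap W\in W$ for every $\kappa$-complete ultrafilter $U$ on $\kappa$. Then some cardinal $\leq\kappa$ has the extension property in $W$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:upper} in $W$: at $\mu$ in case (1), using Proposition \ref{prop:ext}, and at $\kappa$ in case (2).
\end{proof}

\begin{corollary}\label{cor:con}
Let $\kappa$ be a Woodin cardinal with the extension property, and assume $\SBH_\kappa$. Then there is an inner model with a cardinal which is measurable and $\Sigma_0$-subcompact.
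\end{corollary}

\begin{proof}
Take $W$ from Theorem \ref{thm:NS}. If $\kappa$ is subcompact in $W$, then $W$ has a $1$-extendible cardinal and Proposition \ref{prop:ext} applies. Otherwise $(\kappa^+)^W=\kappa^+$, and $\kappa$ is $\Sigma_0$-subcompact in $W$ by Theorem \ref{thm:lower}.

Let $U$ be a normal measure on $\kappa$, with ultrapower $j$. Since $j(N)_\kappa=N$ for all $N$, the models $W$ and $j(W)$ have the same subsets of $\kappa$. Hence $U\cap(S\|\xi)\in W$ for every $\xi<\kappa^+$. Let $K=L[E\restriction\kappa^+,U\cap S]$. Collapsing a hull of size $\kappa$ shows that each subset of $\kappa$ in $K$ lies in $L[E\restriction\xi,U\cap(S\|\xi)]\subseteq W$ for some $\xi<\kappa^+$. Thus $V_{\kappa+1}^K=V_{\kappa+1}^W$. In $K$, the cardinal $\kappa$ is therefore $\Sigma_0$-subcompact, and $U\cap S$ is a measure on it.
\end{proof}

The cardinals of Theorem \ref{thm:upper} are Woodin. So, under $\SBH_\kappa$, the upper and lower bounds for a Woodin cardinal with the extension property differ only in whether the sets $Y_A$ are required to have measure one.

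\section{The extension property in mice}\label{sec:mice}

In this section and the next we work inside a mouse satisfying $\ZFC$, so $V=W$.

\begin{theorem}\label{thm:exact}
For an inaccessible cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item Every $\kappa$-distributive forcing of size $\kappa$ is a projection of a tree Prikry forcing.
\item $\kappa$ has the extension property.
\item Every $\kappa$-complete $\Sigma^1_1$ filter on $\kappa$ extends to a $\kappa$-complete ultrafilter.
\item $\kappa$ is measurably $\Sigma_0$-subcompact.
\end{enumerate}
\end{theorem}

We begin by locating the cuts of an ultrapower $j\colon V\to M$. For a cut $\delta$, let $M^\delta$ be the transitive collapse of
\[\{j(f)(\beta)\mid f\colon\kappa\to V,\ \beta<\delta\}\prec M,\]
and let $j^\delta\colon V\to M^\delta$ be the induced embedding. The uncollapse has critical point $\delta=j^\delta(\kappa)$, and so $j^\delta(N)=j(N)_\delta$. As $j^\delta$ is continuous at $\kappa^+$, we get $\tau_\delta=(\delta^+)^{M^\delta}$.

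Apply Theorem \ref{thm:Schl} to $j$. Let $V=M_0,\dots,M_{n+1}=M$ be the models on the main branch, with embeddings $j_{m,m'}$ and $M_{m+1}=\Ult(M_m,F_m)$. Put $\mu_m=\crit(F_m)$ and $\kappa_m=j_{0,m}(\kappa)$. We use the following standard properties of normal trees \cite{MS,Steel}.
\begin{itemize}
\item $\kappa=\mu_0<\dots<\mu_n$, and $M_m$ is generated by $\ran(j_{0,m})\cup\mu_m$.
\item $F_m$ is close to $M_m$. In particular its component measures belong to $M_m$, and $\mathcal P(\mu_m)^{M_m}=\mathcal P(\mu_m)^M$.
\item Below the index of $F_m$, the model from which $F_m$ is taken agrees with $M_{m+1}$ and with $M$.
\end{itemize}

\begin{lemma}\label{lem:cuts}
For every cut $\delta$ there is $m\leq n$ with $\mu_m=\kappa_m$ such that one of the following holds:
\begin{itemize}
\item[(a)] $\delta=\kappa_m$, $M^\delta=M_m$ and $\mathcal P(\delta)^M\subseteq M^\delta$.
\item[(b)] $\kappa_m<\delta$, and $F_m\restriction\delta$ is a superstrong extender with target $\delta$, indexed at $\tau_\delta$ in both $M_{m+1}$ and $M$. It sends $j(X)\cap\kappa_m$ to $j(X)\cap\delta$ for all $X\subseteq\kappa$.
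\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be largest with $\mu_m\leq\delta$. Then $j_{m+1,n+1}$ fixes all ordinals $\leq\delta$. Since $\delta<j(\kappa)$, it follows that $\delta<\kappa_{m+1}$. Hence $\mu_m\leq\kappa_m$, as otherwise $\kappa_{m+1}=\kappa_m<\delta$.

Every $g\colon[\kappa_m]^{<\omega}\to\kappa_m$ in $M_m$ has the form $j_{0,m}(f)(a)$ with $a\in[\mu_m]^{<\omega}$. As $\delta$ is a cut, it is closed under $j_{m,n+1}(g)=j(f)(a)$, and hence under $j_{m,m+1}(g)$. In particular $j_{m,m+1}''\kappa_m\subseteq\delta$. If $\mu_m<\kappa_m$, then $j_{m,m+1}$ would be continuous at $\kappa_m$, giving $\kappa_{m+1}\leq\delta$. So $\mu_m=\kappa_m$. If $\delta=\kappa_m$, then (a) holds.

Suppose that $\delta>\kappa_m$, and let $F=F_m\restriction\delta$. By the closure just established, $F$ sends $\kappa_m$ to $\delta$, the ordinal $\delta$ is a generator of $F_m$ and a limit cardinal of $M_{m+1}$, and $M^\delta=\Ult(M_m,F)$. The generators of $F$ are cofinal in $\delta$. Otherwise $F$ would be equivalent to $F_m\restriction\eta$ for some $\eta<\delta$; this extender belongs to $M_{m+1}$ by the initial segment condition, and it would collapse $\delta$ there. So $F$ is a proper initial segment of $F_m$ whose natural length is the limit cardinal $\delta$. By the initial segment condition, $F$ is on the sequence below $F_m$. Its index is $(\delta^+)^{M^\delta}=\tau_\delta$, and (b) follows.
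\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorems \ref{thm:BGH} and \ref{thm:upper}, only the implication from (2) to (4) remains. Fix $A\subseteq\kappa$. By Proposition \ref{prop:bounded}, some ultrapower $j$ has a bounded cut $\delta$. Case (a) of Lemma \ref{lem:cuts} would give $\tau_\delta=(\delta^+)^M$, so case (b) holds. By Lemma \ref{lem:push}, $\kappa_m\in j(Y_A)$.

Therefore the normal measure on $\kappa_m$ derived from $F_m$ contains $j_{0,m}(Y_A)$. This measure belongs to $M_m$. By the elementarity of $j_{0,m}$, some normal measure on $\kappa$ contains $Y_A$.
\end{proof}

\section{Strategically closed forcings}\label{sec:strat}

We still work in a mouse. An ultrafilter on $\kappa$ with ultrapower $j\colon V\to M$ is \emph{$\delta$-sound} if the map $X\mapsto j(X)\cap\delta$ on $\mathcal P(\kappa)$ belongs to $M$. If $\delta>\kappa$ is a cut, this map witnesses that $\kappa$ is superstrong in $M$. Benhamou and Goldberg \cite{BG} used soundness to analyze the Galvin property in canonical inner models. The next theorem is a counterpart of their dichotomy for projections.

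\begin{theorem}\label{thm:strat}
For an inaccessible cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item Some atomless $\kappa$-distributive forcing of size $\kappa$ is a projection of a tree Prikry forcing.
\item Every ${<}\kappa$-strategically closed forcing of size $\kappa$ is such a projection.
\item Some $\kappa$-complete ultrafilter on $\kappa$ is $\delta$-sound for a cut $\delta>\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the underlying set of each forcing $\PP$ to be $\kappa$, and write $\leq_\PP$ for its order and for the image of that order. The forcing $\Add(\kappa,1)$ shows that (2) implies (1).

Assume (3). We adapt the argument for strategically closed forcings in \cite[Section 5]{BGH}. We may assume that $\delta$ is the least cut above $\kappa$, namely $\sup\{j(h)(\kappa)\mid h\colon\kappa\to\kappa\}$. Then $\delta>\kappa^+$ and $\cf(\delta)>\kappa$. Let $\PP$ be ${<}\kappa$-strategically closed and $p\in\PP$. Fix winning strategies $\sigma_\nu$ for the games of length $\nu+1$, $\nu<\kappa$.

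Working in $M$, enumerate the dense open subsets of $\PP$ as $\langle D_\alpha\mid\alpha<\kappa^+\rangle$, and play in $j(\PP)$ against $j(\sigma)_{\kappa^+}$, above $p$. At our $\alpha$-th move we choose the least extension in $j(D_\alpha)\cap\delta$. By soundness this rule is available in $M$. Each position of length less than $\kappa^+$ is bounded in $\delta$. Since $\delta$ is a cut, the strategy answers below $\delta$ and our next move exists. The play has an upper bound $q$, and $\{X\mid q\in j(X)\}$ extends $\DD_p(\PP)$. So (2) holds.

Assume (1), witnessed by $\PP$. Take an ultrapower $j$ and $q^*\in j(\PP)$ which lies in $j(D)$ for every dense open $D$. We claim that some cut satisfies case (b) of Lemma \ref{lem:cuts}.

Suppose not. Then there are only finitely many cuts, $\kappa=\delta_0<\dots<\delta_{t-1}$. Put $\delta_t=j(\kappa)$ and
\[g_l=\{q<\delta_l\mid q\leq_\PP q^*\}.\]
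By induction on $l\leq t$ we find a dense open $D_l$ with $j(D_l)\cap g_l=\emptyset$. For $l=t$ this is a contradiction, since $q^*\in g_t$.

Call a set of conditions \emph{thin} if it is closed under weakening and its elements are pairwise compatible. As $\PP$ is atomless, the complement of a thin set is dense open. The set $g_0$ is thin in $\PP$, and we let $D_0$ be its complement.

Given $D_l$, write $g_{l+1}=j(f)(\beta)\cap\delta_{l+1}$ with $\beta<\delta_{l+1}$. This is possible by case (a) if $l+1<t$, and trivially if $l+1=t$. The set $j(f)(\beta)$ is thin, because a counterexample could be found below $\delta_{l+1}$. So we may assume that every $f(\alpha)$ is thin. There is no cut strictly between $\delta_l$ and $\delta_{l+1}$, so $\beta<j(h)(\delta_l)$ for some increasing $h\colon\kappa\to\kappa$. Let
\[D_{l+1}=\Big\{q\ \Big|\ \exists q'\in D_l\ \Big(q'\leq_\PP q\text{ and }q\notin\bigcup_{\alpha<h(q')}f(\alpha)\Big)\Big\}.\]
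This set is open, and it is dense by distributivity. Suppose that $q\in g_{l+1}\cap j(D_{l+1})$, with witness $q'$. Then $q'\leq_\PP q^*$ and $q'\in j(D_l)$, so $q'\geq\delta_l$ as an ordinal. Hence $\beta<j(h)(q')$ and $q\notin j(f)(\beta)$, a contradiction. This proves the claim.

Let $\delta$ and $m$ be as in case (b). The measure $U$ derived from $F_m$ using $\tau_\delta$ belongs to $M_m$. The range of the factor map $\Ult(M_m,U)\to M_{m+1}$ contains $\tau_\delta$, and hence $F_m\restriction\delta$, $\delta$ and $\kappa_m$. The preimage $\bar\delta$ of $\delta$ is a cut of $U$ above $\kappa_m$, and the preimage of $F_m\restriction\delta$ shows that $U$ is $\bar\delta$-sound. So (3) holds for $\kappa_m$ in $M_m$, and by elementarity it holds for $\kappa$.
\end{proof}

\begin{corollary}
Let $\kappa$ be the least critical point of a superstrong embedding whose target is measurable. Then every ${<}\kappa$-strategically closed forcing of size $\kappa$ is a projection of a tree Prikry forcing, but some $\kappa$-distributive forcing of size $\kappa$ is not.
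\end{corollary}

\begin{proof}
Let $j\colon V\to M$ be such an embedding. As $j(\kappa)$ is inaccessible, $\delta=\sup\{j(h)(\kappa)\mid h\colon\kappa\to\kappa\}$ is less than $j(\kappa)$, and the map $X\mapsto j(X)\cap\delta$ lies in $V_{j(\kappa)}\subseteq M$. The ultrafilter derived from this map, transferred to $\kappa$, satisfies Theorem \ref{thm:strat}(3). If $\kappa$ had the extension property, then by Theorem \ref{thm:exact} it would itself be the measurable target of a superstrong embedding, contrary to minimality.
\end{proof}

\section{Open problems}\label{sec:open}

By Corollary \ref{cor:down}, the gap left in Corollary \ref{cor:con} would disappear if the ultrafilters of Theorem \ref{thm:lower}(2) could be absorbed into the model of Neeman and Steel.

\begin{question}
Let $\kappa$ be a Woodin cardinal with the extension property, and assume $\SBH_\kappa$. Is there an inner model with a measurably $\Sigma_0$-subcompact cardinal? Can Corollary \ref{cor:con} be proved without $\SBH_\kappa$?
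\end{question}

The equivalence of (2) and (3) in Theorem \ref{thm:exact} was obtained through fine structure.

\begin{question}
Does $\ZFC$ prove that the extension property implies that every $\kappa$-complete $\Sigma^1_1$ filter on $\kappa$ extends to a $\kappa$-complete ultrafilter?
\end{question}

In Theorem \ref{thm:upper} the ultrafilter depends on the forcing, whereas a $\kappa$-compact cardinal gives one Prikry type forcing for all of them \cite{Gitik}.

\begin{question}
At which cardinals $\kappa$ of a mouse does a single tree Prikry forcing project onto every $\kappa$-distributive forcing of size $\kappa$?
\end{question}

\end{document}
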